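# Extensional RDF Schema Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extensional semantics of RDF Schema interprets subclass, subproperty, domain and range as the corresponding set inclusions. It was defined in 2004, and decision procedures have since been found for fragments. We prove that entailment in the full language is undecidable. It is Σ⁰₁-complete even for one fixed ground premise graph, and also for one fixed conclusion graph. The proof uses no OWL vocabulary, no literals and no blank nodes as predicates. We also prove that entailment is decidable, for arbitrary conclusions, on a large class of premises that includes all graphs with standard use of the vocabulary. Our undecidable premises are three triples away from this class.

## 1. Introduction

In the normative semantics of RDF Schema (RDFS), the triple (A, `rdfs:subClassOf`, B) implies that every instance of A is an instance of B. The *extensional* semantics, eRDFS, makes this implication an equivalence. It does the same for subproperties, domains and ranges. This is the reading of these notions in description logics and OWL. Hayes defined eRDFS in an informative section of the RDF Semantics Recommendation and gave an incomplete list of inference rules for it [7, §§4.2, 7.3.1].

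De Bruijn and Heymans [1] studied how hard the RDF entailment regimes are, and whether rule engines and description logic reasoners can decide them. Among the regimes without datatype maps, full eRDFS is the one for which they obtained no decision procedure.

### Previous results

- Simple, RDF and normative RDFS entailment are NP-complete. They are polynomial when the conclusion is fixed or ground; see ter Horst [8] and [1].
- Full eRDFS entailment is NP-hard and embeds in first-order logic [1]. An NP upper bound is given in [1] when both graphs have only *standard use* of the RDFS vocabulary and the conclusion satisfies further restrictions. In particular, it may have no blank nodes in class or property positions.
- Franconi, Gutierrez, Mosca, Pirrò and Rosati [5] gave a complete rule system for the extensional semantics of a core fragment. There, deduction has the same complexity as under the normative semantics.
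- Delfino, Lenzerini and Poggi [4] determined the complexity of query entailment under a classical metamodeling semantics for RDFS knowledge graphs. Calvanese et al. [3] studied metaqueries over the description logic counterpart of RDFS.
- Motik [10] proved the much larger language OWL Full undecidable. His proof combines statements about the built-in vocabulary with the class constructors of the description logic ALC. RDFS has no class constructors.

To my knowledge, decidability of full eRDFS entailment has remained open.

### New results

Write S ⊨ E for eRDFS entailment.

**Theorem 1.** *There are ground graphs Sₙ, computable from n ∈ ℕ, and graphs E_M, computable from a two-counter machine M, such that*

$$S_n\models E_M \iff M\text{ halts on input }n.$$

*All these graphs are normal RDF graphs without literals. Consequently, eRDFS entailment is Σ⁰₁-complete. It remains so for one fixed ground premise, and also for one fixed conclusion.*

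Thus no terminating rule system is sound and complete for eRDFS. There is also no computable faithful translation of eRDFS into Datalog or into a decidable description logic.

We omit namespace prefixes and abbreviate `subClassOf`, `subPropertyOf`, `domain`, `range` and `ContainerMembershipProperty` to sc, sp, dom, rng and CMP. The five *keywords* are type, sc, sp, dom and rng. Call a graph *tame* if

1. no keyword is the subject of a triple, and
2. every triple with object CMP has predicate type.

**Theorem 2.** *It is decidable whether S ⊨ E, given a tame graph S and an arbitrary graph E. Both may be generalized RDF graphs.*

Every graph with standard use in the sense of [1, Definition 2] is tame. Tame graphs may also declare metaclasses, as in (A, sc, Class), and specialize keywords, as in (p, sp, sc). Deleting three triples from Sₙ makes it tame.

Those three triples force classes of the same finite membership rank to have the same instances. Membership and inclusion then behave like < and ≤ on natural numbers (Section 3). We use these numbers to simulate a machine (Section 4), and give an explicit countermodel when the machine does not halt (Section 5). Section 6 proves Theorem 2.

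## 2. The semantics

A *generalized graph* is a finite set of triples of names (URIs or literals) and blank nodes. It is *normal* if all predicates are URIs and no subject is a literal. It is *ground* if it has no blank nodes. For an entailment S ⊨ E, the vocabulary consists of the names in S and E together with the RDF and RDFS vocabularies.

An *interpretation* has a nonempty domain Δ, a relation T ⊆ Δ³, and a denotation in Δ for every name. We write names for their denotations. It *satisfies* a graph if some assignment to the blank nodes puts all the triples in T. Put

$$P(x)=\{(u,v):(u,x,v)\in T\},\qquad C(x)=\{u:(u,\mathrm{type},x)\in T\}.$$

Let Sub(x) and Obj(x) be the first and second projections of P(x). The *classes* are the elements of C(Class), and the *properties* are the elements of C(Property).

An *eRDFS interpretation* satisfies the following conditions.

**(A1)** The RDF and RDFS axiomatic triples hold ([7]; listed in [1, Appendix A]).

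**(A2)** C(Resource) = Δ, and every x with P(x) ≠ ∅ is a property.

**(A3)** If x ∈ C(Datatype), then (x, sc, Literal) ∈ T. If x ∈ C(CMP), then (x, sp, member) ∈ T.

**(A4)** Plain literals lie in C(Literal). Well-typed XML literals lie in C(XMLLiteral). Ill-typed XML literals lie outside C(Literal).

**(A5)** For all x and y:

- (x, sc, y) ∈ T iff x and y are classes and C(x) ⊆ C(y);
- (x, sp, y) ∈ T iff x and y are properties and P(x) ⊆ P(y);
- (x, dom, y) ∈ T iff x is a property, y is a class and Sub(x) ⊆ C(y);
- (x, rng, y) ∈ T iff x is a property, y is a class and Obj(x) ⊆ C(y).

We have S ⊨ E if every eRDFS interpretation satisfying S satisfies E. The conditions form a computable first-order theory, so entailment is in Σ⁰₁.

This is the entailment relation of [7, 1]. The other RDFS conditions, such as transitivity of sc, follow from (A1)–(A5). Two details need comment.

*Literal values.* Officially, plain and well-typed XML literals denote prescribed, distinct values. This can always be arranged by **copying** elements. Given a surjection Δ′ → Δ, pull T back to Δ′ and let each name denote any preimage of its old denotation. This preserves (A1)–(A5) and the set of satisfied graphs.

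*Typing.* The equivalences for dom and rng are printed in [7, 1] without "x is a property, y is a class". Call this the *untyped reading*. By (A1), an interpretation under that reading is also one under ours. We prove both theorems for both readings.

## 3. Natural numbers in eRDFS

Let f be a fresh URI. The *core graph* has six triples:

| | | | |
|---|---|---|---|
| (1) | (sc, sp, sp) | (4) | (Literal, sc, Datatype) |
| (2) | (type, sp, dom) | (5) | (Literal, rng, Literal) |
| (3) | (dom, sp, type) | (6) | (Literal, sp, f) |

Fix an eRDFS interpretation satisfying them, and put H = C(Literal). Write x < y for (x, type, y) ∈ T, write x ≤ y for (x, sc, y) ∈ T, and write f(x,y) for (x, f, y) ∈ T.

**Lemma 3.**

(a) *If x ≤ y and y < z, then x < z.*

(b) *Every x ∈ H is a class and a property, with C(x) ⊆ H, Obj(x) ⊆ H and P(x) ⊆ P(f).*

*Proof.* (a) By (1), (x, sp, y) holds, so x is a property and P(x) ⊆ P(y). By (2), (y, dom, z) holds, so z is a class and Sub(y) ⊆ C(z). Hence Sub(x) ⊆ C(z), and (A5) gives (x, dom, z). By (3), x < z.

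(b) By (4) and (A3), x ≤ Literal. By (1), (x, sp, Literal) holds as well. Now use (A5), (5) and (6). ∎

Property (a) is the closure condition in Taylor's plump ordinals [12].

Write x <ᵏ y if there is a chain x = z₀ < z₁ < … < z_k = y in H. The *rank* rk(y) ∈ ℕ ∪ {∞} of y ∈ H is the supremum of the lengths k of such chains ending in y. If rk(y) > k, then y has a member of rank at least k. An element of rank k+1 has a member of rank exactly k, so the finite ranks that occur form an initial segment of ℕ.

**Lemma 4.** *Let x, y ∈ H, with rk(x) finite. Then*

$$x\le y\iff \mathrm{rk}(x)\le \mathrm{rk}(y),\qquad x<y\iff \mathrm{rk}(x)<\mathrm{rk}(y).$$

*For k ≥ 1, we have x <ᵏ y iff rk(x) + k ≤ rk(y).*

*Proof.* The forward implications follow from the definition of rank. For the first two converses, use induction on n = rk(x).

Suppose rk(y) ≥ n. Every member of x has rank below n, so it belongs to C(y) by induction. Since x and y are classes, x ≤ y.

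Suppose rk(y) > n. Choose y′ < y of rank at least n. Then x ≤ y′ by the preceding paragraph, and x < y by Lemma 3(a).

Finally, if rk(y) ≥ n+k, choose a chain y₀ < … < y_{n+k} = y. Then x < y_{n+1}, so x <ᵏ y. ∎

Define, with variables ranging over H,

$$F(x,y)\;:=\;\exists u\,(x\le u\wedge u\le x\wedge f(u,y)).$$

**Lemma 5.** *If x ∈ H has finite rank and some element of H has a larger finite rank, then F(x,y) holds for some y ∈ H.*

*Proof.* Since x has finite rank, x ∉ C(x). By (3), (x, dom, x) fails. By (A5) there is (u,y) ∈ P(x) with u ∉ C(x). Lemma 3(b) gives y ∈ H and f(u,y).

Choose z ∈ H of rank rk(x)+1. Then x < z, so (2) gives Sub(x) ⊆ C(z). Hence u ∈ H and rk(u) ≤ rk(x). Since u ∉ C(x), Lemma 4 gives rk(u) = rk(x), and therefore x ≤ u ≤ x. ∎

The relation F need not be functional, and its values may have infinite rank. The reduction allows for both.

## 4. The reduction

### 4.1 Machines

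A deterministic two-counter machine M has states 0, …, m−1, some of which are halting, and counters c₁, c₂ ∈ ℕ. On input n it starts in state 0 with (c₁,c₂) = (n,0).

The *mode* of a configuration consists of its state and the information of which counters are zero. A non-halting mode determines the next state and a change of −1, 0 or 1 in each counter. A zero counter is never decremented.

By Minsky's theorem [9], for every recursively enumerable set A there is a machine that halts on input 2ᵏ exactly when k ∈ A. Also, the set of machines that halt on input 0 is Σ⁰₁-complete. So the last two sentences of Theorem 1 follow from its displayed equivalence.

Encode the configuration (q,c₁,c₂) at time t by four numbers:

$$
\begin{aligned}
v_4(t)&=(m+2)t, & v_3(t)&=v_4(t)+1+q,\\
v_2(t)&=v_3(t)+1+c_2, & v_1(t)&=v_2(t)+1+c_1.
\end{aligned}
$$

Then v₁(t) > v₂(t) > v₃(t) > v₄(t). If the mode μ at time t is non-halting, then

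$$v_k(t+1)=v_k(t)+\delta_k^\mu,$$

where δₖ^μ depends only on M, μ and k. Moreover, δₖ^μ ≥ (m+2) − (m−1) − 2 = 1. The initial vector v(0) = (n+3, 2, 1, 0) does not depend on M.

### 4.2 The premise Sₙ

All new symbols below are fresh URIs. Put N = n+5. The graph Sₙ consists of the core graph and the following triples.

*The beginning of a ruler:*

- (g_j, type, g_{j+1}) for 0 ≤ j < N;
- (g_j, f, g_{j+2}) for 0 ≤ j ≤ N−2;
- (g_N, type, Literal) and (g₀, init, g₅).

*The initial configuration:*

- (g_j, type, e_k) and (e_k, type, g_{j+1}), for k = 1, …, 4 and j = v_k(0);
- (e₁, f, e₂), (e₂, f, e₃) and (e₃, f, e₄).

*A switch:*

- (s₀, step, s₀), (s₀, step, s₁), (s₁, step, s₂) and (s₂, step, s₂);
- (s₀, guard, Resource), (s₁, guard, Literal) and (s₂, guard, Resource);
- (Resource, f, Resource) and (Resource, init, Resource).

By Lemma 3(b), all g_j and e_k lie in H in every model of Sₙ.

### 4.3 A sentence expressing an error or halting

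All formulas in this subsection are built from <, ≤, f and init using ∧, ∨ and ∃. Variables range over H. For k ≥ 5, put

$$\mathrm{Rul}_k(x_0,\dots,x_k):=\bigwedge_{i<k}x_i<x_{i+1}\ \wedge\bigwedge_{i\le k-2}F(x_i,x_{i+2}).$$

For δ ∈ ℤ, let i = max(0,−δ) and j = max(0,δ). Define three *distance formulas*:

$$
\begin{aligned}
{[b-a\ge\delta]}&:=\exists\bar x\,\big(\mathrm{Rul}_{|\delta|+5}(\bar x)\wedge a<x_{i+1}\wedge x_j\le b\big),\\
[b-a=\delta]&:=[b-a\ge\delta]\wedge[a-b\ge-\delta],\\
[b-a\ne\delta]&:=[b-a\ge\delta+1]\vee[a-b\ge1-\delta].
\end{aligned}
$$

They will measure distance in ruler cells.

For a mode μ with state q, let Conf_μ(a₁,a₂,a₃,a₄) be the conjunction of

- F(a_k,a_{k+1}) ∧ a_{k+1} < a_k, for k = 1, 2, 3;
- [a₃ − a₄ = q+1];
- for k = 1, 2, the formula [a_k − a_{k+1} = 1] if c_k is zero in μ, and [a_k − a_{k+1} ≥ 2] otherwise.

Let Φ_M be the disjunction of the existential closures of the following formulas.

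**(E1)** init(x,y) ∧ (z < x ∨ z <²⁶ y).

**(E2)** Rul₅(x₀,…,x₅) ∧ F(x₄,z) ∧ (z ≤ x₅ ∨ x₅ <⁶ z).

**(E3)** For every non-halting mode μ and k = 1, …, 4:

$$\mathrm{Conf}_\mu(\bar a)\wedge F(a_4,b_1)\wedge\bigwedge_{1\le l<k}F(b_l,b_{l+1})\wedge[b_k-a_k\ne\delta_k^\mu].$$

**(E4)** Conf_μ(ā), for every halting mode μ.

### 4.4 The conclusion E_M

An RDF graph has no disjunction. We remove it with the switch, a variant of the standard device of storing a truth table in the data (cf. [6]).

Write Φ_M as ψ₁ ∨ … ∨ ψ_r, where the ψ_i are existentially closed conjunctions of atoms with pairwise disjoint variables. Regard these variables as blank nodes, and take further blank nodes y_i and w_i. The graph E_M contains

- all atoms of all ψ_i, written as triples;
- (x, type, w_i), for every variable x of ψ_i;
- (y_i, guard, w_i), for every i;
- (s₀, step, y₁), (y_i, step, y_{i+1}) for i < r, and (y_r, step, s₂).

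**Lemma 6.** *A model of Sₙ in which Φ_M holds satisfies E_M.*

*Proof.* Suppose ψ_i holds. Assign its variables to witnesses in H, and put w_i = Literal. Assign y_j to s₀, s₁ or s₂ according as j < i, j = i or j > i. Assign all other blank nodes to Resource. This works because (Resource, p, Resource) holds for each p ∈ {type, sc, f, init}. ∎

### 4.5 Halting implies entailment

**Proposition 7.** *If Sₙ ⊭ E_M, then M runs forever on input n.*

*Proof.* Take a model of Sₙ that does not satisfy E_M. By Lemma 6, none of (E1)–(E4) has a solution in H.

*Step 1: an infinite ruler.* By (E1), rk(g₀) = 0 and rk(g₅) ≤ 25.

Suppose that j ≥ 5 and that g₀, …, g_j have finite rank and satisfy Rul_j. There is g_{j+1} ∈ H with F(g_{j−1},g_{j+1}). For j < N, take the element named in Sₙ. Otherwise use Lemma 5, since rk(g_{j−1}) < rk(g_j) < ∞.

Apply the failure of (E2) to g_{j−5}, …, g_j and z = g_{j+1}. Lemma 4 gives

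$$\mathrm{rk}(g_j)<\mathrm{rk}(g_{j+1})\le\mathrm{rk}(g_j)+5.$$

So g_{j+1} has finite rank and Rul_{j+1} holds. We obtain an infinite sequence (g_j) with strictly increasing finite ranks. By Lemma 5, every element of finite rank has an F-successor in H.

*Step 2: distances.* If a has finite rank, let cell(a) be the largest j with rk(g_j) ≤ rk(a). Otherwise let cell(a) = ∞. We claim that

$$\mathrm{cell}(a)<\infty\ \text{ and }\ \mathrm{cell}(b)\ge\mathrm{cell}(a)+\delta\quad\Longrightarrow\quad[b-a\ge\delta].$$

Take i and j as in the definition of the formula. Put t = max(0, cell(a) − i) and x_l = g_{t+l}. Since cell(a) ≤ t+i, Lemma 4 gives a < x_{i+1}. If t = cell(a) − i, then t+j = cell(a)+δ. Otherwise t = 0 and i > 0, so t+j = 0. In both cases t+j ≤ cell(b), and hence x_j ≤ b. This proves the claim.

Consequently, when cell(a) is finite, [b − a = δ] holds if cell(b) = cell(a)+δ, and [b − a ≠ δ] holds otherwise. The second case includes cell(b) = ∞.

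*Step 3: the run.* We show by induction on t that the run reaches time t, and that there are a₁, …, a₄ ∈ H with cell(a_k) = v_k(t) and F(a₁,a₂), F(a₂,a₃), F(a₃,a₄). For t = 0, take a_k = e_k.

Given such elements for time t, let μ be the mode at that time. By Step 2 and Lemma 4, Conf_μ(ā) holds. Since (E4) fails, μ is non-halting.

Choose b₁ with F(a₄,b₁). Since (E3) fails for k = 1, we have cell(b₁) = v₁(t+1). In particular b₁ has finite rank, so we can choose b₂ with F(b₁,b₂). Repeating the argument for k = 2, 3, 4 gives the required elements for time t+1. ∎

## 5. The countermodel

Assume now that M runs forever on input n. We construct a model of Sₙ that does not satisfy E_M.

### 5.1 The run as a function on ℕ

Put p_{t,k} = 5v_k(t) + k, for t ∈ ℕ and k = 1, …, 4. These numbers are distinct, because each v_k is strictly increasing. None is a multiple of 5. Define φ: ℕ → ℕ by

$$\varphi(5j)=5j+10,\qquad \varphi(p_{t,k})=p_{t,k+1}\ \ (k<4),\qquad \varphi(p_{t,4})=p_{t+1,1},$$

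and φ(x) = x for all other x.

**Lemma 8.** *Φ_M is false in ℕ when < and ≤ have their usual meanings, f is the graph of φ, and init = {(0,25)}.*

*Proof.* Here F is also the graph of φ. Formula (E1) clearly has no solution. We have

$$p_{t,1}>p_{t,2}>p_{t,3}>p_{t,4}<p_{t+1,1}.$$

Thus two consecutive strict ascents under φ start only at multiples of 5. Three consecutive strict descents start only at the points p_{t,1}.

Suppose Rul_k(x̄) holds, with k ≥ 5. Two ascents start at each of x₀ and x₁, so both are multiples of 5. As x₀ < x₁ < x₂ = x₀+10, we get x_l = x₀+5l for all l. In (E2) this forces z = x₅+5, so (E2) has no solution.

It also follows that [b − a ≥ δ] implies ⌊b/5⌋ − ⌊a/5⌋ ≥ δ. The other two distance formulas therefore imply the corresponding equality and inequality.

If Conf_μ(ā) holds, its three descents give ā = (p_{t,1}, …, p_{t,4}) for some t. Its distance formulas show that μ is the mode at time t. No such mode is halting, so (E4) has no solution. In (E3), necessarily b_k = p_{t+1,k}. Then ⌊b_k/5⌋ − ⌊a_k/5⌋ = δₖ^μ, so (E3) has no solution. ∎

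### 5.2 An eRDFS interpretation around this function

Take distinct new elements as follows:

$$
\begin{aligned}
K&=\mathbb N\cup\{\mathrm{lit},\mathrm{cls},\mathrm{all},\mathrm{sc}\},\\
O&=\{\mathrm{type},\mathrm{sp},\mathrm{rng},\mathrm{f},\mathrm{init},\mathrm{step},\mathrm{guard}\},\\
\Delta&=K\cup O\cup\{\alpha\}.
\end{aligned}
$$

The name sc and the names in O denote themselves. The other denotations are these.

| Names | Denotation |
|---|---|
| dom | type |
| Resource, Property, Statement, List, Container, Alt, Bag, Seq | all |
| Class | cls |
| Literal, Datatype, CMP, member | lit |
| XMLLiteral | 1 |
| g_j, e_k, s_i | 5j, p_{0,k}, i, respectively |
| all remaining names | 0 |

Define the extensions by the following table.

| x | C(x) | P(x) |
|---|---|---|
| k ∈ ℕ | {0, …, k−1} | {(i,φ(i)) : i ≤ k} |
| lit | ℕ | {(i,φ(i)) : i ∈ ℕ} ∪ {(all,0)} |
| cls | K | K × K |
| all | Δ | K × K |
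| sc | {α} | {(y,z) ∈ K × K : C(y) ⊆ C(z)} |
| α | ∅ | {(α,α)} |
| type | ∅ | {(y,z) : y ∈ C(z)} |
| f | ∅ | P(lit) ∪ {(all,all), (α,α)} |
| init, step, guard | ∅ | the pairs listed for it in Sₙ, and (α,α) |

Put C(rng) = C(sp) = ∅. Then define, in this order,

$$
\begin{aligned}
P(\mathrm{rng})={}&\{(x,y):x\notin\{\mathrm{sp},\mathrm{rng}\},\ \mathrm{Obj}(x)\subseteq C(y)\}\\
&\cup\{(\mathrm{sp},\mathrm{all}),(\mathrm{rng},\mathrm{cls}),(\mathrm{rng},\mathrm{all})\},\\
Q={}&\{(x,y):x,y\ne\mathrm{sp},\ P(x)\subseteq P(y)\},\\
P(\mathrm{sp})={}&Q\cup\{(x,\mathrm{sp}):x\ne\mathrm{sp},\ P(x)\subseteq Q\}\cup\{(\mathrm{sp},\mathrm{sp})\}.
\end{aligned}
$$

Let T = {(u,x,v) : (u,v) ∈ P(x)}. The definition of P(type) makes C agree with Section 2. The classes are the elements of K. Every element is a property, and every P(x) is nonempty.

**Lemma 9.** *This is an eRDFS interpretation under both readings, and it satisfies Sₙ.*

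*Proof.* Since all P(x) are nonempty, each of Sub(x) ⊆ C(y) and Obj(x) ⊆ C(y) already forces y to be a class. So the two readings coincide here. We first check (A5).

*Subclass.* This holds by definition.

*Domain.* As dom denotes type, we need x ∈ C(y) iff Sub(x) ⊆ C(y). In each row below, both conditions hold for exactly the listed y.

| x | Sub(x) | y |
|---|---|---|
| k ∈ ℕ | {0, …, k} | the numbers above k, lit, cls, all |
| lit, cls, all, sc | a subset of K containing the element all | cls, all |
| α | {α} | sc, all |
| x ∈ O | a set containing 0 and α | all |

In the last row, note that Sub(type) = Sub(rng) = Sub(sp) = Δ.

*Range.* For x ∉ {sp, rng}, the equivalence holds by definition. The relation P(sp) is reflexive, so Obj(sp) = Δ, which is contained only in C(all). The set Obj(rng) is a subset of K containing the element all. It is therefore contained exactly in C(cls) and C(all). This accounts for the three added pairs.

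*Subproperty.* For x, y ≠ sp, the equivalence holds by the definition of Q. If x ≠ sp, then Obj(x) ⊆ K ∪ {α}, whereas every pair in P(sp) ∖ Q ends in sp. Hence P(x) ⊆ P(sp) iff P(x) ⊆ Q, as required. Finally, (sp,sp) belongs to P(y) only for y = sp. So P(sp) ⊆ P(y) iff y = sp, which holds iff (sp,y) ∈ P(sp).

Condition (A2) is immediate. Condition (A3) holds because C(k) ⊆ C(lit) and P(k) ⊆ P(lit) for k ∈ ℕ. Condition (A4) is vacuous, as there are no literals.

For (A1), first consider the axiomatic triples whose object denotes all. Those with predicate type, dom or rng hold trivially. Those with predicate sc have subject Alt, Bag, Seq or CMP, and these denote classes. The remaining axiomatic triples hold for the following reasons.

- The domain of sc, and the ranges of type, dom, rng and sc, must be Class. The relevant projections lie in K.
- The ranges of comment and label must be Literal. We have Obj(0) = {10} ⊆ ℕ.
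- isDefinedBy must be a subproperty of seeAlso. Both denote 0.
- XMLLiteral must be an instance of Datatype and a subclass of Literal. We have 1 ∈ ℕ and C(1) ⊆ ℕ.
- Datatype must be a subclass of Class. We have ℕ ⊆ K.
- Each `rdf:_i` must be an instance of CMP. We have 0 ∈ ℕ.

It remains to check Sₙ. The inclusions among the class extensions are generated by the two chains

$$0,\ 1,\ 2,\ \dots,\ \mathrm{lit},\ \mathrm{cls},\ \mathrm{all}\qquad\text{and}\qquad 0,\ \mathrm{sc},\ \mathrm{all}.$$

The sets P(x) increase along both chains. In particular, P(0) = {(0,10)} ⊆ P(sc). Thus P(sc) ⊆ Q, which gives triple (1).

Triples (2), (3) and (4) hold because their subjects and objects have the same denotation, which in (4) is a class. Triples (5) and (6) follow from the table. The ruler, initial configuration and switch hold by construction. ∎

**Proof of Theorem 1.** Suppose this interpretation satisfied E_M. The y_i would lie on a step-walk from 0 to 2, so some y_i would equal 1. Then w_i = lit, and all variables of ψ_i would take values in ℕ. On ℕ, the relations type, sc, f and init are those of Lemma 8. This contradicts that lemma.

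Hence Sₙ ⊭ E_M when M runs forever on n. Proposition 7 is the converse. ∎

## 6. Tame premises: proof of Theorem 2

We unravel a countermodel into one that is definable from a single unary function and finitely many unary predicates. We then use the following theorem.

**Rabin's theorem** ([11]; see [2, Chapter 7]). *Satisfiability is decidable for first-order sentences with equality, unary predicates and one unary function symbol.*

Constants can be added by existential quantification.

We may keep only `rdf:_1` and those `rdf:_i` that occur in S or E, since the others can be given the denotation of `rdf:_1`. The vocabulary is then finite, and (A1)–(A5) is a single first-order sentence.

Let S be tame, and let I be a model of S that does not satisfy E.

### 6.1 Unravelling

We build a set of nodes and a map h from it to I. The *roots* are the names and the blank nodes of S, regarded as distinct symbols. The map h sends them to their values in I, under an assignment satisfying S. Recursively, every node x receives *new* nodes as children.

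- For each a ∈ C^I(h(x)), add two nodes y with h(y) = a. These are the *sc-children* of x.
- For each (a,b) ∈ P^I(h(x)), add two pairs (u,v) with h(u) = a and h(v) = b. Each is a *twin pair* with *parent* x. The pair is an *sp-child* of x, its left node is a *dom-child* of x, and its right node is a *rng-child* of x.

The *initial triples* are those of S, the axiomatic triples, the positive facts required by (A4), the triple (y, type, x) for every sc-child y of x, and (u,x,v) for every twin pair (u,v) with parent x. Let T be the least set containing them that is closed under these rules.

**(R1)** From (s,q,o) and (q, sp, q′), infer (s,q′,o).

**(R2)** From (s, type, z) and (z, sc, o), infer (s, type, o).

**(R3)** From (s,z,s′) and (z, dom, o), or from (s′,z,s) and (z, rng, o), infer (s, type, o).

**(R4)** Infer (x, type, Resource) for every x. Infer (x, type, Property) from (s,x,o). Apply the two implications of (A3).

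**(R5)** For k ∈ {sc, dom, rng}, infer (x,k,o) if (y, type, o) is present for every k-child y of x.

**(R6)** Infer (x, sp, o) if (u,o,v) is present for every sp-child (u,v) of x.

Rules (R5) and (R6) also require the typing triples for x and o that the chosen reading of (A5) demands.

The map h sends T into the triple relation of I. This follows by induction on the possibly transfinite construction of T. For (R5) and (R6), use the fact that the children of x represent *all* instances and pairs of h(x).

The nodes with T form an eRDFS interpretation J:

- Rules (R1)–(R3) and the axiomatic triples give the forward implications in (A5), including the typing conditions.
- Rules (R5) and (R6) give the converses, because the children of x belong to its extensions.
- The negative condition in (A4) follows by applying h. The other conditions are built in.

The interpretation J satisfies S. It does not satisfy E, since composing a satisfying assignment with h would satisfy E in I.

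### 6.2 The triples of J are local

Call a triple (s,k,o) *vacuous* if k ∈ {sc, sp, dom, rng} and s has no k-children. Whether s has k-children depends only on h(s). Say that a twin pair *admits* a keyword k if its parent is k or is not a keyword.

**Lemma 10.** *Every non-vacuous triple (s,q,o) ∈ T has the following properties.*

**(I1)** *If q is not a keyword, then one of the following holds:*

- (i) *s, q and o are roots, s is not a keyword, and o ≠ CMP;*
- (ii) *(s,o) is a twin pair whose parent x is not a keyword; moreover, if q is new, then x = q or (x,q) is a twin pair admitting sp.*

**(I2)** *If q is a keyword and o is new or equals CMP, then one of the following holds:*

- (a) *q ∈ {sc, sp} and s = o;*
- (b) *q = type and s is an sc-child of o;*
- (c) *(s,o) is a twin pair admitting q;*
- (d) *q = type, and s is a k-child of a node u such that (u,o) is a twin pair admitting k, where k ∈ {sc, dom, rng};*
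- (e) *o = CMP, and either q = sp, or q = type and s is a root other than a keyword.*

**(I3)** *If s is a keyword, q = sp and o ≠ s, then o ∈ {sc, sp, dom, rng} and no dom-child of s has an o-child.*

*Proof.* We use induction on the construction of T.

The triples of S have these properties because S is tame. All axiomatic triples have keyword predicates. Those with object CMP are (`rdf:_i`, type, CMP), and the only one with predicate sp has subject isDefinedBy. The other initial triples are immediate.

For a left twin z, conditions (I1) and (I2) have the following consequence for triples already derived:

> (†) If (s,z,o) holds, then (s,o) is a twin pair with parent z. If (s, type, z) holds, then s is an sc-child of z.

In (R1)–(R3), the second premise is non-vacuous. Indeed, the image of the first premise under h shows that the relevant extension in I is nonempty.

*Rule (R1).* We may assume q′ ≠ q.

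Suppose q is a keyword. Then h(s) = h(u) for some dom-child u of q. By (I3) for the second premise, the conclusion is vacuous.

Otherwise apply (I1) to the first premise. In case (i), q is a root, so (I2) for the second premise shows that q′ is a root. The conclusion consists of roots, its subject is not a keyword, and its object is not CMP. It therefore satisfies all three conditions.

In case (ii), the subject is new, so (I3) does not apply. If q′ is a keyword, the conclusion satisfies (c). If q′ is another root, it satisfies (ii). If q′ is new, (I2) says that (q,q′) is a twin pair admitting sp. By (†), the parent of (s,o) is q, so the conclusion again satisfies (ii).

*Rules (R2) and (R3).* Only (I2) needs checking, so let o be new or CMP. In (R2) we may assume z ≠ o. The second premise (z,k,o) must then fall under (c), so (z,o) is a twin pair admitting k. By (†), s is a k-child of z. The conclusion satisfies (d).

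*Rule (R4).* Each conclusion has a keyword predicate and a root other than CMP as its object. Only (I3) for (x, sp, member) needs checking. By (I2), its premise (x, type, CMP) excludes that x is a keyword.

*Rule (R5).* Suppose the conclusion (x,k,o) is non-vacuous, with o new or CMP. Then x has at least two k-children. Choose one, y, such that (y,o) is not a twin pair. The premise (y, type, o) falls under (b) or (d). In the first case, k = sc and x = o, giving (a). In the second, (x,o) is a twin pair admitting k, giving (c).

*Rule (R6).* Suppose (x, sp, o) is non-vacuous, so x has a twin pair. If o is new, (I1) for the corresponding premise gives (a) or (c). If o = CMP, we have (e).

For (I3), let x be a keyword and o ≠ x. Consider any twin pair (u,v) with parent x, and its premise (u,o,v). By (I1), o is a keyword. This pair admits only x, so none of (a)–(e) applies to (u,o,v). That premise is therefore vacuous. As this holds for every twin pair of x, (I3) follows. ∎

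### 6.3 The decision procedure

Define a unary function *up* on the nodes. It fixes roots, sends a left twin to its right twin, and sends every other new node to its parent. By (I1) and (I2), every non-vacuous (s,q,o) ∈ T satisfies

$$q,o\in\text{Roots}\cup\{s,\ up(s),\ up^2(s),\ up^3(s)\}.$$

Let 𝒯 be the finite set of terms consisting of the root constants and s, up(s), up²(s), up³(s). For τ, τ′ ∈ 𝒯, let the unary predicate U_{τ,τ′} hold at s iff (s, τ(s), τ′(s)) ∈ T.

If s has no k-children, then (s,k,o) ∈ T exactly when s and o satisfy the typing conditions of the chosen reading. This follows from (R5), (R6) and (A5). So the vacuous triples with predicate k form a product A_k × B_k of two sets of nodes. Hence T is defined by

$$
\begin{aligned}
\theta(s,q,o):={}&\bigvee_{\tau,\tau'\in\mathcal T}\big(U_{\tau,\tau'}(s)\wedge q=\tau(s)\wedge o=\tau'(s)\big)\\
&\vee\bigvee_{k\in\{\mathrm{sc},\mathrm{sp},\mathrm{dom},\mathrm{rng}\}}\big(q=k\wedge A_k(s)\wedge B_k(o)\big).
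\end{aligned}
$$

The formula θ depends only on S and E. Let χ be the first-order sentence saying that the relation defined by θ satisfies (A1)–(A5), satisfies S, and does not satisfy E.

Any model of χ gives a countermodel to S ⊨ E. Conversely, we have turned an arbitrary countermodel into a model of χ. Thus S ⊭ E iff χ is satisfiable, and this is decidable by Rabin's theorem. This proves Theorem 2. ∎

## 7. Further consequences and remaining questions

**Finite countermodels do not suffice.** If M runs forever on n, then Sₙ ⊭ E_M. By Step 1 of Proposition 7, every countermodel is infinite.

**Datatypes.** Theorem 1 also holds for the regime erdfs-D\* of [1], for every datatype map D whose URIs, other than XMLLiteral, lie outside the vocabulary used above. Proposition 7 is unaffected, since the regime only removes interpretations. In the countermodel, make each datatype a copy of the element 1, as in Section 2. It then belongs to C(Datatype). The conditions on typed literals are vacuous.

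The theorem likewise holds for erdfs-D when XMLLiteral is the only datatype. In that case, also replace 0 by one copy for each XML value. Then C(XMLLiteral) is exactly the value space.

**Questions not settled here.** The reduction needs blank nodes in the conclusion, so it does not cover ground conclusions with unrestricted premises. It does not cover erdfs-D for datatype maps with disjoint value spaces. The exact complexity for tame premises also remains to be determined.
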